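\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[matrix,arrow]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NC}{\operatorname{N}_1}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\sO}{\mathcal{O}}

\title{A short proof of Fujita's classification of Fano manifolds with an extremal ray of type $(n-1,0)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Fujita's description of the Fano manifolds of Picard number at least three on which an extremal contraction collapses a divisor to a point. One intersection number on a ruled surface replaces the case analysis of the cone of curves.
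\end{abstract}

\section{Introduction}

A divisor $E$ that is contracted to a point by an extremal ray severely restricts a Fano manifold $X$ of dimension $n\geq 3$. Bonavero, Campana and Wi\'sniewski \cite{bcw} determined $X$ when the contraction is the blow-up of a smooth point, and Tsukioka \cite{tsukioka} did so when $E\simeq\pr^{n-1}$. In general $\rho_X\leq 3$, by \cite{tsukioka,casagrande}. Fujita \cite[Theorem 1.1]{fujita} described the case of equality.

\begin{thm}[Fujita]\label{main}
For a smooth projective variety $X$ of dimension $n\geq 3$, conditions $(1)$ and $(2)$ below are equivalent.
\begin{enumerate}[\rm(1)]
\item $X$ is Fano, $\rho_X\geq 3$, and $\NE(X)$ has an extremal ray of type $(n-1,0)$.
\item $X\simeq\Bl_WY$, where
\begin{enumerate}[\rm(a)]
\item $Y=\pr_Z(\sO_Z\oplus\sO_Z(s))$ for a Fano manifold $Z$ of dimension $n-1$, Picard number one and index $r$, with $\sO_Z(1)$ the ample generator of $\Pic(Z)$;
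\item $r>s>0$;
\item $W$ is a smooth member of $|\sO_Z(d)|$ on a section $D\simeq Z$ of the projection $\pi\colon Y\to Z$, and $D$ has normal bundle $\sO_Z(s)$;
\item $r>d-s$.
\end{enumerate}
\end{enumerate}
\end{thm}

The main difficulty is to find a smooth blow-down of $X$ whose exceptional divisor misses $E$. Fujita starts from the bound $\rho_X\leq 3$, studies all the rays and two-dimensional faces of $\NE(X)$, and finds the blow-down by cases \cite[Propositions 3.1, 3.2, 3.8 and 3.11]{fujita}. Casagrande and Druel \cite[Theorem 3.8]{cd} treat the more general situation of any prime divisor whose curves are numerically proportional in $X$. Their treatment includes a study of contractions in Picard number two, where a small contraction is excluded by means of its flip \cite[Proposition 3.3]{cd}. We do not reprove their more general theorem.

Both papers use two successive contractions, as in \cite{bcw,tsukioka}, to make $X$ a conic bundle whose singular fibers sweep out two divisors $F$ and $F'$. Our contribution is a direct proof that $F'$ misses $E$ (Proposition \ref{key}). If it did not, $E$ and $F$ would cut numerically equivalent sections on a ruled surface in $F'$, and $F$ would be negative on a curve in $E$, which is impossible. This makes the analysis of the other rays and faces unnecessary. We use no flips and no rational connectedness, and the bound $\rho_X\leq 3$ is proved along the way. The converse, too, is proved without computing $\NE(X)$.

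The other steps are versions of known arguments. We credit them where they occur and prove them in full. Beyond textbook material, the only result we quote is Theorem \ref{aw}.

\medskip

\noindent\textbf{Notation and terminology.}
The ground field is $\mathbb{C}$, and curves are irreducible and projective. We use the cone and contraction theorems as in \cite{KoMo}. In particular, the cone of curves $\NE(M)$ of a Fano manifold $M$ is spanned by finitely many classes of curves. An extremal ray is \emph{of type $(n-1,0)$} if the exceptional locus of its contraction is a divisor that is mapped to a point. We write $\rho_M$ for the Picard number and $\NC(E,M)\subset\NC(M)$ for the span of the classes of curves in $E\subset M$.

A \emph{$\pr^1$-bundle} is a smooth projective morphism with fibers $\pr^1$. A \emph{ruled surface} is a $\pr^1$-bundle over a smooth curve. In Theorem \ref{main} the divisor $W$ is understood to be nonempty, so $d\geq 1$, and the index is defined by $\sO_Z(-K_Z)\simeq\sO_Z(r)$.

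\section{Preliminaries}

\begin{thm}[{\cite{ando}, \cite[Theorem 1.2]{wisn}}]\label{aw}
Let $g\colon M\to M'$ be the contraction of a $K_M$-negative extremal ray of a smooth projective variety. If all fibers of $g$ have dimension at most one, then $M'$ is smooth, and $g$ is either a conic bundle or the blow-up of a smooth irreducible subvariety of codimension two.
\end{thm}

Recall that the singular fibers of a conic bundle are those over its discriminant divisor, which may be empty. Their irreducible components have anticanonical degree one.

The first lemma is standard; see \cite[Proposition 5]{tsukioka} and \cite[Lemma 3.1]{cd}.

\begin{lemma}\label{ray}
Let $M$ be a Fano manifold with $\dim M\geq 3$ and $\rho_M\geq 2$, and let $E\subset M$ be a prime divisor with $\dim\NC(E,M)=1$.
\begin{enumerate}[\rm(1)]
\item If $G$ is an effective divisor not containing $E$, then $(G\cdot C)\geq 0$ for every curve $C\subset E$. The inequality is strict if $G$ meets $E$.
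\item There is an extremal ray $R$ with $(E\cdot R)>0$. Its contraction $g$ is finite on $E$. It is either a conic bundle over a manifold of Picard number one, or the blow-up of a manifold along a smooth irreducible subvariety of codimension two contained in $g(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The classes of curves in $E$ are positive multiples of one another, so it suffices to test one curve. Take one that is not contained in $G$, and that meets $G$ if $G\cap E\neq\emptyset$.

(2) The divisor $E$ is positive on some curve, hence on some extremal ray $R$. Suppose that $g$ contracts a curve $C\subset E$. Then $g(E)$ is a point, while $g(M)$ is not, as $\rho_M\geq 2$. A hyperplane section through $g(E)$ pulls back to $mE+G$ with $m>0$ and $G$ as in (1). This gives the contradiction $0=m(E\cdot C)+(G\cdot C)>0$. So $g$ is finite on $E$.

Every contracted curve meets $E$, so a contracted surface would meet $E$ in at least a curve. Hence all fibers have dimension at most one, and Theorem \ref{aw} applies. Since $E$ meets every nontrivial fiber, $g(E)$ contains the center in the blow-up case. In the conic bundle case $g(E)$ is the whole base, which therefore has Picard number one.
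\end{proof}

Next we record how a negative divisor meets a ruled surface. This rests on the classical description of negative curves on ruled surfaces \cite[V.2.20, V.2.21]{har}, whose proof we include.

\begin{lemma}\label{ruled}
Let $E$ be a prime divisor on a smooth projective variety $M$, with $(E\cdot C)<0$ for every curve $C\subset E$. Let $S\subset M$ be a ruled surface that meets $E$ and is not contained in $E$. Then the set $E\cap S$ is a section $\Gamma$ of $S$ with $(\Gamma^2)_S<0$.
\end{lemma}

\begin{proof}
We compute on $S$. The effective divisor $E|_S$ is negative on each of its components $\Gamma$, so $\Gamma^2<0$. Hence $\Gamma$ has degree $e\geq 1$ over the base curve $B$. Put $K=K_{S/B}$, so that $K^2=0$. A divisor of degree zero on the fibers is numerically a multiple of a fiber, and so has square zero. Applied to $2\Gamma+eK$, this gives $K\cdot\Gamma=-\Gamma^2/e$. By adjunction and the Hurwitz formula,
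\[
0\leq (K+\Gamma)\cdot\Gamma=(1-1/e)\,\Gamma^2.
\]
Thus $e=1$. A second component $\Gamma'$ would give $0=(\Gamma-\Gamma')^2<0$.
\end{proof}

The following proposition recognizes the pair $(Y,W)$; compare \cite[Proposition 2.2]{fujita}. Restricting a divisor to ruled surfaces to show that it is a section is a known device, used there and in \cite[\S 2.2]{cas26}.

\begin{proposition}\label{bundle}
Let $\pi\colon Y\to Z$ be a $\pr^1$-bundle over a smooth projective variety with $\dim Z=n-1\geq 2$ and $\rho_Z=1$. Let $E\subset Y$ be a prime divisor such that both $E$ and $K_Y$ are negative on every curve in $E$. Let $W\subset Y$ be a closed subvariety, disjoint from $E$, that $\pi$ maps isomorphically onto a smooth divisor $A\subset Z$. Then conditions {\rm(a)} and {\rm(c)} of Theorem \ref{main} hold, with $s>0$.
\end{proposition}

\begin{proof}
The divisor $E$ is nonnegative on fibers of $\pi$, so it contains none. Hence $E\to Z$ is finite and surjective. Every point of $Z$ lies on a smooth curve $B$, and Lemma \ref{ruled} applied to $\pi^{-1}(B)$ shows that exactly one point of $E$ lies over it. By Zariski's main theorem, $E\to Z$ is an isomorphism.

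Now $-K_E=(-K_Y-E)|_E$ is positive on curves and $\rho_Z=1$, so $Z$ is Fano. Write $\sO_E(E)\simeq\sO_Z(-s)$ and $\sO_Z(A)\simeq\sO_Z(d)$, with $s,d>0$. Since $\dim Z\geq 2$, Kodaira vanishing gives $H^1(Z,\sO_Z(k))=0$ for all $k\in\Z$. In particular the sequence
\[
0\to\sO_Z\to\pi_*\sO_Y(E)\to\sO_Z(-s)\to 0
\]
splits. Thus $Y\simeq\pr_Z(\sO_Z\oplus\sO_Z(s))$, and $Y\setminus E$ is the total space of $\sO_Z(s)$.

In this total space, $W$ is the graph of a section of $\sO_Z(s)|_A$. The section extends to $Z$ because $H^1(Z,\sO_Z(s-d))=0$. The graph $D$ of an extension has normal bundle $\sO_Z(s)$, and $W\subset D$ corresponds to $A\subset Z$.
\end{proof}

The last lemma, a form of \cite[Lemma 2.5]{fujita}, accounts for the inequalities and proves the implication $(2)\Rightarrow(1)$.

\begin{lemma}\label{conv}
Let $X=\Bl_WY$ satisfy {\rm(a)} and {\rm(c)} of Theorem \ref{main}, with $n\geq 3$ and $s>0$. Then $X$ is Fano if and only if $r>s$ and $r>d-s$. In that case $\rho_X=3$, and $X$ has an extremal ray of type $(n-1,0)$.
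\end{lemma}

\begin{proof}
Let $E\subset Y$ be the section with normal bundle $\sO_Z(-s)$, and write $\sO_Y(D-E)\simeq\pi^*\sO_Z(k)$. The effective divisors $D|_E$ and $E|_D$ have the opposite classes $\sO_Z(k-s)$ and $\sO_Z(s-k)$, so $D\cap E=\emptyset$. The divisor $K_Y+E+D$ is trivial on fibers and restricts to $K_E$ on $E$, so it is linearly equivalent to $\pi^*K_Z$.

Let $E',D'\subset X$ be the strict transforms of $E,D$, and let $H$ be the pullback of $\sO_Z(1)$ to $X$. The blow-up formula gives
\[
-K_X\sim E'+D'+rH.
\]
Here $E'$ and $D'$ are disjoint copies of $Z$, with normal bundles $\sO_Z(-s)$ and $\sO_Z(s-d)$. So $-K_X$ restricts to them as $\sO_Z(r-s)$ and $\sO_Z(r+s-d)$, and the two inequalities are necessary.

Suppose that they hold. Then $-K_X-H\sim E'+D'+(r-1)H$ is nef: it is nonnegative on curves in $E'\cup D'$ by the inequalities, and on all other curves term by term. Also, $-K_X$ has degree $1$ or $2$ on each component of each fiber of $X\to Z$, so $-K_X+mH$ is ample for $m\gg 0$. Adding $m(-K_X-H)$ shows that $-K_X$ is ample.

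The ample divisor $W\subset D$ is connected, so $\rho_X=3$. The divisor $E'$ is negative on its own curves, hence on some extremal ray $R$. All curves with class in $R$ lie in $E'$. As $\rho_{E'}=1$, all curves in $E'$ have class in $R$. So $R$ is of type $(n-1,0)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to prove $(1)\Rightarrow(2)$. Let $X$ satisfy (1), and let $E$ be the exceptional divisor of the given ray. Then $E$ is prime, $\dim\NC(E,X)=1$, and $(E\cdot C)<0$ for every curve $C\subset E$. We shall construct a diagram
\[\xymatrix{
& X \ar[dl]_{\sigma} \ar[dr]^{\tau} \ar[dd]^{\varphi} & \\
V\ar[dr]_{p} & & Y \ar[dl]^{\pi} \\
& Z &
}\]
in which $\sigma,\tau$ are blow-ups and $p,\pi$ are $\pr^1$-bundles. The left half comes from the argument of \cite{bcw,tsukioka}; see also \cite[Proposition 3.2]{fujita} and \cite[Lemma 3.1]{cd}.

\begin{proposition}\label{left}
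There are a $\pr^1$-bundle $p\colon V\to Z$ over a smooth projective variety with $\rho_Z=1$, and a blow-up $\sigma\colon X\to V$ along a smooth irreducible subvariety $W_0$ of codimension two, with the following properties. The morphism $\varphi=p\circ\sigma$ is finite on $E$, the divisor $E_0=\sigma(E)$ contains $W_0$, and $p$ maps $W_0$ isomorphically onto a divisor $A\subset Z$.
\end{proposition}

\begin{proof}
Since $\rho_X\geq 3$, Lemma \ref{ray}(2) yields a blow-up $\sigma\colon X\to V$, finite on $E$, with center $W_0\subset E_0$. Let $F$ be its exceptional divisor. The space $\NC(E_0,V)=\sigma_*\NC(E,X)$ is a line. If $\ell\not\subset W_0$ is a curve in $V$ with strict transform $\tilde\ell$, then
\begin{equation}\label{degree}
(-K_V\cdot\ell)=(-K_X\cdot\tilde\ell)+(F\cdot\tilde\ell)\geq 1+(F\cdot\tilde\ell)\geq 1.
\end{equation}
A curve in $W_0$ is numerically a positive multiple of a curve in $E_0$ not contained in $W_0$. So $-K_V$ is positive on all curves. As $\NE(V)=\sigma_*\NE(X)$ is polyhedral, $V$ is Fano.

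Apply Lemma \ref{ray}(2) to $(V,E_0)$ to get $p\colon V\to Z$, finite on $E_0$. No contracted curve lies in $W_0$. Suppose that $p$ is not a $\pr^1$-bundle. Then the contracted curves of anticanonical degree one sweep out a nonzero divisor $G$, namely the exceptional divisor or the union of the singular fibers. This divisor meets $E_0$, which is positive on contracted curves. It does not contain $E_0$, since $\dim p(G)=n-2$. As $W_0\subset E_0$ contains a curve, Lemma \ref{ray}(1) shows that $G$ meets $W_0$. So a contracted curve of anticanonical degree one meets $W_0$, contrary to \eqref{degree}.

Hence $p$ is a $\pr^1$-bundle and $\rho_Z=1$. For a fiber $\ell$, the scheme $\ell\cap W_0$ has length $(F\cdot\tilde\ell)$, which is at most one by \eqref{degree}. Therefore $p|_{W_0}$ is a closed embedding.
\end{proof}

Keep the notation $F$ for the exceptional divisor of $\sigma$, and let $F'\subset X$ be the strict transform of $p^{-1}(A)$. Since $W_0$ is a Cartier divisor on $p^{-1}(A)$, the morphism $\sigma$ identifies $F'$ with $p^{-1}(A)$, and the divisor $F|_{F'}$ with $W_0$. Thus $F'\to A$ is a $\pr^1$-bundle, and $F|_{F'}$ is a section of it. Write $f$ for a fiber of $F\to W_0$ and $f'$ for a fiber of $F'\to A$. We come to the main step.

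\begin{proposition}\label{key}
The divisors $E$ and $F'$ are disjoint.
\end{proposition}

\begin{proof}
Suppose that $x\in E\cap F'$. Choose a smooth curve $B\subset A$ through $\varphi(x)$, and let $S\subset F'$ be the ruled surface over $B$. As $\varphi$ is finite on $E$, we have $S\not\subset E$. By Lemma \ref{ruled}, $\Gamma=E\cap S$ is a section with $(\Gamma^2)_S<0$. The divisor $C=F|_S$ is also a section, so $C\equiv\Gamma+kf'$ on $S$ for some $k\in\Z$.

The curves $\sigma(C)\subset W_0$ and $\sigma(\Gamma)$ both lie in $E_0$, and both map isomorphically onto $B$. Since $p$ is finite on $E_0$, the map $p_*$ is injective on the line $\NC(E_0,V)$. Hence $\sigma(C)\equiv\sigma(\Gamma)$ in $V$. As $\sigma$ does not contract $f'$, this forces $k=0$. Therefore
\[
(F\cdot\Gamma)=(C\cdot\Gamma)_S=(\Gamma^2)_S<0.
\]
But $\Gamma\subset E$ and $F\neq E$, so this contradicts Lemma \ref{ray}(1).
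\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
We contract $F'$; this is the usual elementary transformation of $p$ along $W_0$. From $(F\cdot f)=-1$, $(F\cdot f')=1$ and $F+F'=\varphi^*A$ we get
\[
(F'\cdot f)=1,\qquad (F'\cdot f')=-1.
\]
The curves contracted by $\varphi$ are the curves $f$, the curves $f'$, and the fibers over $Z\setminus A$, which have class $[f]+[f']$. So $[f]$ and $[f']$ span a two-dimensional face of $\NE(X)$. The contraction $\tau\colon X\to Y$ of the extremal ray spanned by $[f']$ contracts exactly the curves $f'$, and $\varphi$ factors as $\pi\circ\tau$. By Theorem \ref{aw}, $Y$ is smooth and $\tau$ is the blow-up of the smooth subvariety $W=\tau(F')$. The morphism $W\to A$ is bijective, hence an isomorphism.

Every fiber of $\pi$ is supported on one curve of anticanonical degree two. This is clear over $Z\setminus A$. Over a point of $A$ the curve is $\tau(f)$, and
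\[
(-K_Y\cdot\tau(f))=(-K_X\cdot f)+(F'\cdot f)=2.
\]
As $\rho_Y=\rho_Z+1$, Theorem \ref{aw} applies to $\pi$ and shows that it is a conic bundle without singular fibers, that is, a $\pr^1$-bundle.

By Proposition \ref{key}, $\tau$ is an isomorphism near $E$, and $\tau(E)$ misses $W$. In particular $\tau(E)$ and $K_Y$ are negative on every curve in $\tau(E)$. Proposition \ref{bundle} gives (a) and (c) with $s>0$, and Lemma \ref{conv} gives (b) and (d).
\end{proof}

\end{document}
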